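\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Dens}{\mathcal D^s_{pq}}
\newcommand{\riskp}{\mathcal R^\ast_{n,\alpha}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[The elbow effect under local privacy]{Local differential privacy: A short proof of the elbow effect in adaptive density estimation over Besov ellipsoids}
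\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit non-parametric density estimation from locally $\alpha$-differentially private data. Butucea, Dubois, Kroll and Saumard proved an adaptive bound on the $\LL^r$-risk, over Besov ellipsoids, of hard thresholding applied to Laplace-perturbed wavelet coefficients. Their rate has three regimes. We give a short and self-contained proof of their theorem, for the same mechanism and the same estimator, in which the regimes are never distinguished. The error at each resolution level is bounded by interpolating between noise and signal, with an exponent chosen so that the bound does not depend on the level. The stochastic part is a single exponential moment. The proof also gives an explicit logarithmic factor and covers the endpoint $s=1/p$. We derive the accompanying lower bounds from one construction.
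\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Problem statement}

People who take part in a survey or a medical study may not trust whoever analyses the data. They can protect themselves by randomising their answers before handing them over, and one then wants to know how much accuracy is lost. In density estimation, $n$ data holders observe independent real random variables $X_1,\ldots,X_n$ with a common density $f$. The statistician has to estimate $f$ from randomised views $Z_1,\ldots,Z_n$.

Butucea, Dubois, Kroll and Saumard \cite{BDKS20} studied this problem for $\LL^r$-risk over Besov ellipsoids. Their main theorem bounds the risk of an estimator that does not know the smoothness of $f$. The rate changes its form twice as the parameters vary, and the proof goes through the resulting regimes one at a time. We show that one calculation covers all of them.

\subsection*{Locally private estimation}

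The views are generated one after another. The $i$-th data holder draws $Z_i$ from a Markov kernel $Q_i(\cdot\mid X_i,Z_1,\ldots,Z_{i-1})$. The mechanism $Q=(Q_i)$ is \emph{non-interactive} if the kernels ignore the earlier views.

\begin{definition}
Let $\alpha>0$. The mechanism $Q$ is \emph{locally $\alpha$-differentially private}, written $Q\in\mathcal Q_\alpha$, if
\[
Q_i(S\mid x,z_1,\ldots,z_{i-1})\le e^\alpha\,Q_i(S\mid x',z_1,\ldots,z_{i-1})
\]
for all $i$, all measurable sets $S$ and all $x,x',z_1,\ldots,z_{i-1}$.
\end{definition}

\subsection*{Minimax density estimation over Besov ellipsoids}

Let $\phi$ and $\psi$ be the father and mother wavelets of an orthonormal multiresolution analysis of $\LL^2(\R)$, both bounded and supported in $[-A,A]$. Write $\phi_{jk}=2^{j/2}\phi(2^j\cdot-k)$ and $\psi_{jk}=2^{j/2}\psi(2^j\cdot-k)$, and put $\alpha_{jk}=\int f\phi_{jk}$ and $\beta_{jk}=\int f\psi_{jk}$. From wavelet theory \cite{HKPT98} we need only that $\int\psi=0$ and that, for every integrable $f$ and every $j_0$,
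\begin{equation}\label{eq:expansion}
f=\sum_k\alpha_{j_0k}\phi_{j_0k}+\sum_{j\ge j_0}f_j\quad\text{in }\LL^1,\qquad\text{where } f_j=\sum_k\beta_{jk}\psi_{jk}.
\end{equation}
For $s>0$ and $p,q\in[1,\infty]$, let $\Dens(L,T)$ be the class of probability densities supported in $[-T,T]$ such that
\[
J_{spq}(f):=\|\alpha_{0\cdot}\|_p+\Big\|\big(2^{j(s+1/2-1/p)}\|\beta_{j\cdot}\|_p\big)_{j\ge0}\Big\|_q\le L .
\]
In \cite{BDKS20} the wavelets also satisfy a regularity assumption of order $N$, which makes $J_{spq}$ equivalent to the Besov norm for $s<N+1$. Our proofs do not use it. For $1\le r<\infty$, the private minimax risk is
\[
\riskp=\inf_{Q\in\mathcal Q_\alpha}\ \inf_{\widetilde f}\ \sup_{f\in\Dens(L,T)}\E\|\widetilde f-f\|_r^r ,
\]
where $\widetilde f$ ranges over the estimators based on $Z_1,\ldots,Z_n$.

\subsection*{Related work}

Wasserman and Zhou \cite{WZ10} studied private density estimation with a trusted curator. Duchi, Jordan and Wainwright \cite{DJW18} developed the minimax theory of the local model and found the $\LL^2$-rate over Sobolev classes. The extension to $\LL^r$-risk, to Besov ellipsoids and to unknown smoothness is due to \cite{BDKS20}. More recently, Cai, Chakraborty and Vuursteen \cite{CCV25} used a different mechanism to determine the exact logarithmic cost of adaptation, for pointwise risk and for $r=2\le p$. Khan and Randrianarisoa \cite{KR26} gave a finite-sample bound for a version of the procedure of \cite{BDKS20} when $r=p=2$. These later bounds on the integrated risk concern parameters for which there is no elbow.

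The proof in \cite{BDKS20} follows the non-private analysis of Donoho, Johnstone, Kerkyacharian and Picard \cite{DJKP96}. After a reduction to $p\le r$, the thresholding error is split into four terms according to the sizes of the true and the estimated coefficients. The leading terms give two sums in each of three regimes. Each sum is cut at a critical resolution level and is estimated differently on the two sides of the cut. The stochastic terms require the inequalities of Bernstein and Rosenthal, together with moment and norm bounds from \cite{DJKP96}.

Several ideas in our proof are classical. Comparing the thresholding error with the minimum of coefficient and threshold goes back to Donoho and Johnstone \cite{DJ94} and, in deterministic form, to Delyon and Juditsky \cite{DeJu96}. The view of the rate as an interpolation between a norm for the noise and a norm for the signal underlies the optimal recovery approach of \cite{DJKP95}, and is explicit in work on variational regularisation \cite{HM18,dAM19}. Critical exponents like our $u$ below index the weak Besov spaces of maxiset theory \cite{CDKP01,KP00,KPPW07}. Our contribution is to show that an elementary level-by-level form of these ideas proves the whole theorem of \cite{BDKS20}. No result of these papers is used.

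\subsection*{Main results}

There are two sources of noise, sampling and privatisation. We label them by $a=1/2$ and $a=1$ and put
\begin{equation}\label{eq:noise}
\delta_{1/2}=n^{-1/2},\qquad \delta_1=(n\alpha^2)^{-1/2},\qquad \eps_j=\max_{a\in\{1/2,1\}}2^{aj}\delta_a .
\end{equation}
Up to a power of $j$, the number $\eps_j$ is the size of the noise at resolution level $j$. Define
\begin{equation}\label{eq:theta}
\theta_a=\min\Big\{\frac{s}{s+a},\ \frac{s-1/p+1/r}{s-1/p+a}\Big\},\qquad
\rho=\max_{a\in\{1/2,1\}}\delta_a^{\theta_a}.
\end{equation}
Theorem~\ref{thm:main} states that the estimator of \cite{BDKS20} has risk at most $\rho^r$, up to a logarithmic factor. It contains Theorem~5.1 of that paper. The first entry of the minimum in \eqref{eq:theta} is the smaller one exactly when $p>ra/(s+a)$, which accounts for the elbows at $p=r/(2s+1)$ and $p=r/(s+1)$.

The idea of the proof is as follows. Thresholding estimates a rescaled coefficient $b$ with an error of about $|b|\wedge\eps_j\le\eps_j^{\theta}|b|^{1-\theta}$. As $j$ increases, the first factor grows, while the second one decays on average over the level. The number $\theta_a$ is the largest $\theta$ for which the decay makes up for the growth. With this choice every level contributes at most $\rho$, up to a logarithmic factor, and there are only $O(\log n)$ levels. So we never need to know which level is the worst, or which entry attains the minimum in \eqref{eq:theta}.

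Section~\ref{sec:lower} states the lower bounds, Section~\ref{sec:privacy} recalls the mechanism and Section~\ref{sec:upper} states the theorem. Its complete proof is Appendix~\ref{app:upper}, which is independent of the lower bounds.

\subsection*{Notational conventions}

Constants $C$ may change from line to line and never depend on $n$, $\alpha$, $j$, $k$ or $f$. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. We put $c_A=2\lceil A\rceil+1$. At any point, at most $c_A$ integer translates of $\phi$, or of $\psi$, are non-zero. A standard Laplace variable $W$ has density $e^{-|x|}/2$, so that $\E e^{xW}=(1-x^2)^{-1}$ for $|x|<1$. Results of \cite{BDKS20} are numbered as in the arXiv version of March 2019.

\section{Lower bounds}\label{sec:lower}

To show that $\rho$ is the right rate, we include the lower bounds of \cite[Section~2]{BDKS20}. Like the proofs given there, ours starts from a density $f_*\in\Dens(L/2,T)$ with $f_*\ge c_0>0$ on an interval $I$. Some condition of this kind is necessary, because the class is empty when $L$ is too small.

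\begin{proposition}\label{prop:lower}
Assume that such an $f_*$ exists. Put $\bar\delta_{1/2}=n^{-1/2}$ and $\bar\delta_1=(n(e^\alpha-1)^2)^{-1/2}$. Let $a\in\{1/2,1\}$ and let $\bar\delta_a$ be sufficiently small. Then
\[
\riskp\gtrsim\bar\delta_a^{\,\frac{rs}{s+a}},
\qquad\text{and, if } s\ge1/p,\qquad
\riskp\gtrsim\Big(\bar\delta_a\sqrt{\log(1/\bar\delta_a)}\Big)^{\frac{r(s-1/p+1/r)}{s-1/p+a}} .
\]
\end{proposition}

The proof is in Appendix~\ref{app:lower}. For $a=1$ these are Propositions~2.1 and~2.2 of \cite{BDKS20}, and for $a=1/2$ they are the classical non-private bounds. If $\alpha$ stays bounded, then $\bar\delta_1\asymp\delta_1$. In that case $\riskp\gtrsim\rho^r$ for $s\ge1/p$ and large $n\alpha^2$.

\section{Privacy mechanism}\label{sec:privacy}

We use the second mechanism of \cite[Section~3]{BDKS20}. Fix $\nu>1$ and integers $1\le j_0\le j_1$. For $j\ge0$, let $\Nc_j$ be the set of $k$ for which the support of $\psi_{jk}$ meets $[-T,T]$, and let $\Nc'$ be the corresponding set for $\phi_{j_0k}$. All other coefficients of $f$ vanish, and sums over $k$ run over these sets from now on. With $D=2T+c_A$ we have
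\begin{equation}\label{eq:count}
|\Nc_j|\le D2^j,\qquad|\Nc'|\le D2^{j_0}.
\end{equation}
Put $\sigma'=4c_A\|\phi\|_\infty$ and $\sigma=4c_A\|\psi\|_\infty\frac{2\nu-1}{\nu-1}$. The view $Z_i$ consists of
\begin{equation}\label{eq:mechanism}
\begin{aligned}
Z'_{ik}&=\phi_{j_0k}(X_i)+\frac{\sigma'2^{j_0/2}}{\alpha}\,W'_{ik},&& k\in\Nc',\\
Z_{ijk}&=\psi_{jk}(X_i)+\frac{\sigma j^\nu2^{j/2}}{\alpha}\,W_{ijk},&& j_0\le j\le j_1,\ k\in\Nc_j,
\end{aligned}
\end{equation}
where the $W'_{ik}$ and $W_{ijk}$ are standard Laplace variables, independent of each other and of the sample.

\begin{proposition}[{\cite[Proposition~3.1]{BDKS20}}]
The mechanism \eqref{eq:mechanism} belongs to $\mathcal Q_\alpha$.
\end{proposition}

\begin{proof}
We repeat the usual argument. When $X_i$ changes from $x$ to $x'$, the log-density of $Z_i$ changes by at most the sum, over the coordinates, of the absolute shift divided by the Laplace scale. At most $2c_A$ coordinates are shifted at each level, and the shifts at level $j$ add up to at most $2c_A\|\psi\|_\infty2^{j/2}$. The same holds for $\phi$. The change is therefore at most
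\[
\frac\alpha2+\frac\alpha2\cdot\frac{\nu-1}{2\nu-1}\sum_{j\ge1}j^{-\nu}\le\alpha .\qedhere
\]
\end{proof}

\section{Upper bound for the adaptive thresholding estimator}\label{sec:upper}

Let $\widehat\alpha_{j_0k}=\frac1n\sum_iZ'_{ik}$ and $\widehat\beta_{jk}=\frac1n\sum_iZ_{ijk}$. The estimator of \cite{BDKS20} is
\begin{equation}\label{eq:estimator}
\widetilde f_n=\sum_k\widehat\alpha_{j_0k}\phi_{j_0k}+\sum_{j=j_0}^{j_1}\sum_k\widetilde\beta_{jk}\psi_{jk},
\qquad\widetilde\beta_{jk}=\widehat\beta_{jk}\one_{\{|\widehat\beta_{jk}|\ge Kt_j\}} .
\end{equation}
The privacy level $\alpha$ may depend on $n$ and need not be bounded. We assume $n\alpha^2\ge3$ and, as before, $1\le j_0\le j_1$. For the choices below, this holds as soon as $n$ and $n\alpha^2$ are large.

\begin{theorem}\label{thm:main}
Fix $r\in[1,\infty)$, an integer $N\ge1$, and $\overline L,T>0$. Consider the mechanism \eqref{eq:mechanism} and the estimator \eqref{eq:estimator} with
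\begin{itemize}
\item $2^{j_0}\asymp(n\alpha^2)^{\frac1{2(N+1)+2}}\wedge n^{\frac1{2(N+1)+1}}$,
\item $j_1=j_1'\wedge j_1''$, where $2^{j_1'}\asymp n/\log n$ and $2^{2j_1''}\asymp n\alpha^2/\log(n\alpha^2)$,
\item $K=4(\overline L+\sigma)$,
\item $t_j=\gamma\,j^{\nu+1/2}n^{-1/2}\,(1\vee2^{j/2}/\alpha)$ for a constant $\gamma\ge2r$.
\end{itemize}
Then there is an $n_0$ such that, for all $n\ge n_0$, $p,q\in[1,\infty]$, $L\le\overline L$ and $s>0$ with $1/p\le s\le N+1$,
\begin{equation}\label{eq:main}
\sup_{f\in\Dens(L,T)}\E\|\widetilde f_n-f\|_r^r\le C(\log n)^{r(\nu+3/2)}\rho^r .
\end{equation}
The constant $C$ depends on $(s,p,q,L)$ only through a lower bound $\underline s>0$ for $s$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. With $s'=s-1/p+1/r$, definition \eqref{eq:theta} reads
\[
\rho^r=\begin{cases}
n^{-\frac{rs}{2s+1}}\vee(n\alpha^2)^{-\frac{rs}{2s+2}},&\text{if }p>\frac r{s+1},\\[2pt]
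n^{-\frac{rs}{2s+1}}\vee(n\alpha^2)^{-\frac{rs'}{2(s-1/p)+2}},&\text{if }\frac r{2s+1}<p\le\frac r{s+1},\\[2pt]
n^{-\frac{rs'}{2(s-1/p)+1}}\vee(n\alpha^2)^{-\frac{rs'}{2(s-1/p)+2}},&\text{if }p\le\frac r{2s+1}.
\end{cases}
\]

\begin{remark}
Theorem~5.1 of \cite{BDKS20} bounds the same risk by an unspecified power of $\log n$ times a rate $\mathfrak R^\star_{n,\alpha}$. That rate is the last display with $n$ and $n\alpha^2$ replaced by $n/\log n$ and $n\alpha^2/\log(n\alpha^2)$ in the terms containing $s'$. Hence $\rho^r\le\mathfrak R^\star_{n,\alpha}$. The parameters allowed there are $1/p<s<N+1$, $p,q<\infty$ and $L\in[\underline L,\overline L]$, and the suggested choice $\gamma\ge r(N+1)$ satisfies $\gamma\ge2r$. So \eqref{eq:main} implies that theorem. Since $\mathfrak R^\star_{n,\alpha}$ depends on $s$ and $p$, we read the supremum over the parameters in its statement as saying that one procedure obeys the bound for each of their values. Our constant is in addition uniform over $s\ge\underline s$, even as $s-1/p\to0$.
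\end{remark}

\section{Discussion}

The proof shows where the two elbows come from. A coefficient vector of bounded $\ell_p$-norm may be spread out or concentrated, and these two possibilities give the two entries of the minimum in \eqref{eq:theta}. Each source of noise thus produces one elbow. In the language of inverse problems, $a-1/2$ is the degree of ill-posedness. This agrees with the observation in \cite{BDKS20} that local privacy acts like an operator of degree $1/2$.

Concerning $j_0$ and $K$, we use only the upper bound on $2^{j_0}$ and the inequality $K\ge4\sigma$. The theorem therefore also holds with $j_0=1$, $K=4\sigma$ and $\gamma=2r$. In particular, the statistician need not know $\overline L$.

Adding up the levels by the triangle inequality costs a factor $(\log n)^r$, and we do not claim that the power of the logarithm in \eqref{eq:main} is optimal. Some logarithmic loss is unavoidable for adaptive private procedures, already when $r=2$ \cite{CCV25}.

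\appendix

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:lower}}

We use the standard device of applying Fano's inequality in each of several disjoint blocks. Fano's inequality (see \cite{Yu97}) says that if $M\ge2$ laws have pairwise Kullback--Leibler divergences at most $\kappa$, then every test between them has average error probability at least $1-(\kappa+\log2)/\log M$.

For large $j$, the interval $I$ contains the pairwise disjoint supports of $\asymp2^j$ functions $\psi(2^j\cdot-k)$. Arrange some of these functions in an array $(e_{ml})$ with $G$ rows and $M\ge4$ columns. For $\omega\in\{1,\ldots,M\}^G$ and a small constant $c>0$, put
\[
f_\omega=f_*+h\sum_{m=1}^Ge_{m\omega_m},\qquad h=c\,2^{-js}(2^j/G)^{1/p}.
\]
Then $\int f_\omega=1$ and $J_{spq}(f_\omega)\le L/2+c$. Both choices of $G$ below give $h\lesssim c$. So for small $c$ we have $f_\omega\ge c_0/2$ on $I$ and $f_\omega\in\Dens(L,T)$.

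Fix $Q\in\mathcal Q_\alpha$ and let $P_\omega$ be the law of the views under $f_\omega$. Let $\omega$ and $\omega'$ differ in one coordinate. Data processing and $\KL\le\chi^2$ give
\[
\KL(P_\omega,P_{\omega'})\le n\int_I\frac{(f_\omega-f_{\omega'})^2}{f_{\omega'}}\le Cnh^22^{-j},
\]
while Lemma~\ref{lem:contraction} gives $\KL(P_\omega,P_{\omega'})\le Cn(e^\alpha-1)^2h^22^{-2j}$. Hence, for either value of $a$,
\begin{equation}\label{eq:KL}
\KL(P_\omega,P_{\omega'})\le Ch^2(2^{aj}\bar\delta_a)^{-2}.
\end{equation}

Suppose that the right-hand side is at most $\frac14\log M$. Let $S_m$ be the union of the supports in row $m$. On $S_m$ the function $f_\omega$ depends on $\omega_m$ only, and its $M$ versions are at mutual $\LL^r(S_m)$-distance $d=h2^{(1-j)/r}\|\psi\|_r$. Fix the other coordinates of $\omega$, and apply Fano's inequality to the test that picks the version closest to a given estimator $\widetilde f$. It shows that $\|\widetilde f-f_\omega\|_{\LL^r(S_m)}\ge d/2$ with probability at least $1/4$, on average over $\omega_m$. Averaging over the other coordinates and summing over the disjoint sets $S_m$, we obtain
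\begin{equation}\label{eq:fano}
\riskp\ge\tfrac14G(d/2)^r\gtrsim G2^{-j}h^r .
\end{equation}

For the first bound take $M=4$, $G\asymp2^j$ and $2^{-j(s+a)}\asymp\bar\delta_a$. For the second take $G=1$, $M\asymp2^j$ and $2^{-j(s-1/p+a)}\asymp\bar\delta_a\sqrt{\log(1/\bar\delta_a)}$. In both cases the right-hand side of \eqref{eq:KL} is at most $Cc^2\log M$, which is at most $\frac14\log M$ for small $c$. The right-hand side of \eqref{eq:fano} is of order $2^{-jrs}$ in the first case and $2^{-jr(s-1/p+1/r)}$ in the second. \qed

\subsection{An auxiliary result}

The following is a form of \cite[Theorem~1]{DJW18}, with essentially the same proof.

\begin{lemma}\label{lem:contraction}
Let $Q\in\mathcal Q_\alpha$, and let $P,P'$ be the laws of the views under the densities $f,f'$. Then $\KL(P,P')\le n(e^\alpha-1)^2\|f-f'\|_1^2$.
\end{lemma}

\begin{proof}
Since $X_i$ is independent of the earlier views $z$, the conditional law of $Z_i$ is $\mu=\int Q_i(\cdot\mid x,z)f(x)\,\dd x$. Define $\mu'$ likewise. For a measurable set $S$, put $y=\inf_xQ_i(S\mid x,z)\le\mu'(S)$. Then
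\[
|\mu(S)-\mu'(S)|=\Big|\int\big(Q_i(S\mid x,z)-y\big)(f-f')(x)\,\dd x\Big|\le(e^\alpha-1)\|f-f'\|_1\,\mu'(S).
\]
So $|\dd\mu/\dd\mu'-1|\le(e^\alpha-1)\|f-f'\|_1$. Now use $\KL\le\chi^2$ and the chain rule.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:upper}

Section~\ref{ss:main} contains the argument. The elementary estimates on which it rests are proved in Sections~\ref{ss:norms} and~\ref{ss:deviation}.

\subsection{The main argument}\label{ss:main}

Fix $f\in\Dens(L,T)$ and write $\ell=\log n$. We have $2^{j_1}\le Cn$ and $j_1\le C\ell$, and we choose $n_0\ge3$ so that $j_1\le n/2$ for $n\ge n_0$. Let $b_{jk},\widehat b_{jk},\widetilde b_{jk}$ denote $\beta_{jk},\widehat\beta_{jk},\widetilde\beta_{jk}$ multiplied by $2^{j/2}$. Put $\xi_{jk}=\widehat b_{jk}-b_{jk}$ and $\xi'_k=2^{j_0/2}(\widehat\alpha_{j_0k}-\alpha_{j_0k})$. On this scale the threshold is
\[
\tau_j=2^{j/2}Kt_j=K\gamma j^{\nu+1/2}\eps_j\le C\ell^{\nu+1/2}\eps_j ,
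\]
with $\eps_j$ as in \eqref{eq:noise}. For $u>0$ let $s_u=\min\{s,\ s-1/p+1/u\}$. For $g\in\{\phi,\psi\}$, $1\le w<\infty$ and $j,J\ge0$ we have
\begin{align}
\Big\|\sum_kc_kg(2^j\cdot-k)\Big\|_w^w&\le(c_A\|g\|_\infty)^w\,2^{-j}\sum_k|c_k|^w,\label{eq:overlap}\\
2^{-j}\sum_k|b_{jk}|^u&\le DL^u2^{-jus_u},\label{eq:besov}\\
\sum_{j\ge J}\|f_j\|_w&\le Cw\,2^{-Js_w},\label{eq:tail}
\end{align}
with $C$ independent of $w$ and $J$. For $j_0\le j\le j_1$ we have
\begin{equation}\label{eq:deviation}
\E\big[|\xi_{jk}|^r\one_{\{|\xi_{jk}|>\tau_j/2\}}\big]\le C(2^{-j}\tau_j)^r,\qquad\E|\xi'_k|^r\le C\tau_{j_0}^r .
\end{equation}

By \eqref{eq:expansion}, the error is $\widetilde f_n-f=\Delta'+\sum_{j=j_0}^{j_1}\Delta_j-\sum_{j>j_1}f_j$, where
\[
\Delta'=\sum_k\xi'_k\,\phi(2^{j_0}\cdot-k),\qquad\Delta_j=\sum_k(\widetilde b_{jk}-b_{jk})\,\psi(2^j\cdot-k).
\]
We show that $\Delta'$, each $\Delta_j$ and the sum over $j>j_1$ are all at most $C\ell^{\nu+1/2}\rho$ in the norm $(\E\|\cdot\|_r^r)^{1/r}$. These are at most $C\ell$ terms, so \eqref{eq:main} then follows from the triangle inequality.

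\medskip\noindent\textbf{The thresholded levels.}
Drop the indices for a moment. Thresholding moves $\widehat b$ by at most $\tau$, so $|\widetilde b-b|\le|\xi|+\tau$. If $|\xi|\le\tau/2$, then also $|\widetilde b-b|\le|b|$. Indeed, a discarded coefficient has error $|b|$, and a retained one has error $|\xi|\le\tau-|\xi|\le|b|$. Therefore
\[
|\widetilde b-b|\le\tfrac32(|b|\wedge\tau)+3|\xi|\one_{\{|\xi|>\tau/2\}} .
\]
Together with \eqref{eq:overlap}, \eqref{eq:deviation} and \eqref{eq:count}, this gives
\[
\E\|\Delta_j\|_r^r\le C\ell^{r(\nu+1/2)}\Big[2^{-j}\sum_k(|b_{jk}|\wedge\eps_j)^r+(2^{-j}\eps_j)^r\Big].
\]
Choose $a$ with $\eps_j=2^{aj}\delta_a$, and put $\theta=\theta_a\in(0,1)$ and $u=r(1-\theta)$. The second term in the bracket is at most $\delta_a^r\le\rho^r$. For the first, \eqref{eq:besov} yields
\begin{equation}\label{eq:key}
2^{-j}\sum_k(|b_{jk}|\wedge\eps_j)^r\le\eps_j^{r\theta}\,2^{-j}\sum_k|b_{jk}|^u\le C\delta_a^{r\theta}\,2^{j(ra\theta-us_u)}\le C\rho^r .
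\end{equation}
The last step uses $ra\theta\le us_u$, that is,
\[
a\theta\le(1-\theta)s\qquad\text{and}\qquad a\theta\le(1-\theta)(s-1/p)+1/r .
\]
Solved for $\theta$, these two conditions say that $\theta$ does not exceed either entry of the minimum in \eqref{eq:theta}, so they hold.

\medskip\noindent\textbf{The coarse level.}
For both values of $a$ we have $2^{j_0}\le C\delta_a^{-1/(N+1+a)}$ and $\theta_a\le\frac s{s+a}\le\frac{N+1}{N+1+a}$. Hence $2^{aj_0}\delta_a\le C\delta_a^{\theta_a}$, and so $\eps_{j_0}\le C\rho$. By \eqref{eq:overlap}, \eqref{eq:deviation} and \eqref{eq:count},
\[
\E\|\Delta'\|_r^r\le C\tau_{j_0}^r\le C\ell^{r(\nu+1/2)}\rho^r .
\]

\medskip\noindent\textbf{The omitted levels.}
For one of the values of $a$ we have $2^{-aj_1}\le C\sqrt\ell\,\delta_a$. If $j_1=j_1'$, take $a=1/2$. Otherwise $j_1''<j_1'$, so that $n\alpha^2/\log(n\alpha^2)\le Cn^2$ and $\log(n\alpha^2)\le C\ell$, and we take $a=1$. Both denominators in \eqref{eq:theta} are at least $a$, so $a\theta_a\le s_r$. By \eqref{eq:tail},
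\[
\sum_{j>j_1}\|f_j\|_r\le C2^{-j_1s_r}\le C(2^{-aj_1})^{\theta_a}\le C\sqrt\ell\,\rho .
\]
This proves the theorem, given \eqref{eq:overlap}--\eqref{eq:deviation}. \qed

\subsection{Norm inequalities}\label{ss:norms}

At each point at most $c_A$ terms of the sum in \eqref{eq:overlap} are non-zero. Its $w$-th absolute power is therefore at most $c_A^{w-1}\sum_k|c_k|^w|g(2^j\cdot-k)|^w$. Integrating and using $\int|g|^w\le c_A\|g\|_\infty^w$ gives \eqref{eq:overlap}.

The condition $J_{spq}(f)\le L$ implies $\|b_{j\cdot}\|_p\le L2^{-j(s-1/p)}$. A vector $x$ with at most $M$ non-zero entries satisfies $\|x\|_u\le M^{(1/u-1/p)_+}\|x\|_p$, by H\"older's inequality and the monotonicity of $\ell_u$-norms. Taking $M=D2^j$ gives \eqref{eq:besov}, because $s-1/p+1/u-(1/u-1/p)_+=s_u$.

These two bounds show that $\|f_j\|_w\le c_A\|\psi\|_\infty DL\,2^{-js_w}$. Since $s\ge1/p$, we have $s_w\ge(\underline s\wedge1)/w$, and summing the geometric series gives \eqref{eq:tail}. Finally, take $j_0=0$ in \eqref{eq:expansion}. Then \eqref{eq:tail} with $J=0$, and \eqref{eq:overlap} with $|\alpha_{0k}|\le L$, yield
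\begin{equation}\label{eq:fw}
\|f\|_w\le Cw\qquad\text{for all }w\ge1 .
\end{equation}

\subsection{An exponential moment for the estimated coefficients}\label{ss:deviation}

\begin{lemma}\label{lem:deviation}
Let $g\in\{\phi,\psi\}$, $1\le j\le j_1$ and $Y_i=2^jg(2^jX_i-k)$. Let $0\le v\le\kappa j^\nu2^j/\alpha$ for a constant $\kappa>0$, and put
\[
\xi=\frac1n\sum_{i=1}^n(Y_i-\E Y_i+vW_i),
\]
where the $W_i$ are standard Laplace variables, independent of each other and of the sample. If $\tau\ge8r\kappa j^{\nu+1/2}\eps_j$, then $\E[|\xi|^r\one_{\{|\xi|>\tau/2\}}]\le C(2^{-j}\tau)^r$.
\end{lemma}

\begin{proof}
The function $H=2^jg(2^j\cdot-k)^2$ is a probability density bounded by $C2^j$. By Jensen's inequality and \eqref{eq:fw} with $w=j$,
\[
\E Y_1^2=2^j\int fH\le2^j\Big(\int f^jH\Big)^{1/j}\le C2^j\|f\|_j\le Cj2^j .
\]
Put $\lambda=(\kappa j^{\nu-1/2}\eps_j)^{-1}$ and $\eta=\lambda/n$. From $\nu>1$, $\eps_j\ge\sqrt{2^j/n}$ and $\eps_j\ge2^j/(\alpha\sqrt n)$ we get
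\[
\eta^2\le\frac{1}{\kappa^2nj2^j},\qquad\eta^2v^2\le\frac jn\le\frac12 .
\]
In particular $\eta|Y_1-\E Y_1|\le C\sqrt{2^j/n}\le C$. Since $e^x\le1+x+Cx^2$ on bounded sets,
\[
\E e^{\pm\eta(Y_1-\E Y_1)}\le1+C\eta^2\E Y_1^2\le1+\frac Cn,
\qquad\text{while}\qquad
\E e^{\pm\eta vW_1}=\frac1{1-\eta^2v^2}\le e^{2j/n}.
\]
By independence, $\E e^{\lambda|\xi|}\le Ce^{2j}$. Now $\lambda\tau/2\ge4rj\ge r$, so $x^r\le e^{r(x-1)}\le e^{\lambda\tau(x-1)/2}$ for $x\ge1$. Taking $x=2|\xi|/\tau$, we conclude that
\[
\E\big[|\xi|^r\one_{\{|\xi|>\tau/2\}}\big]\le\tau^re^{-\lambda\tau/2}\,\E e^{\lambda|\xi|}\le C\tau^re^{2j-4rj}\le C(2^{-j}\tau)^r .\qedhere
\]
\end{proof}

The first bound in \eqref{eq:deviation} is the lemma with $g=\psi$, $\kappa=\sigma$ and $\tau=\tau_j$. This choice is allowed because $K\gamma\ge8r\sigma$. For the second bound take $g=\phi$, $j=j_0$, $\kappa=\sigma'$ and $\tau=\sigma'\tau_{j_0}/\sigma$, which gives $\E|\xi'_k|^r\le(\tau/2)^r+C\tau^r\le C\tau_{j_0}^r$.

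\end{document}
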